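\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\sP}{\mathscr P}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Pencils of plane curves with one base point in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

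\begin{abstract}
Moschetti, Pirola and Stoppino asked for non-isotrivial pencils of plane curves with a single base point, all members irreducible and general member smooth. They constructed such pencils in degree $4$ over $\CC$. We construct them in every degree $d\ge3$ and every characteristic, in a family with $3d-9$ moduli. Over $\CC$ we can also arrange that each singular member has a single node. More generally, for all $d\ge 3$ and $n\ge1$ there is a smooth plane curve of degree $d$ with a point $p$ such that $dp-H$ has order exactly $n$, where $H$ is the class of a line.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of arbitrary characteristic, and put $g_d=(d-1)(d-2)/2$. A \emph{one-point pencil} is a pencil of plane curves whose base locus is set-theoretically one point and whose general member is smooth. A pencil is \emph{integral} if all its members are reduced and irreducible. It is \emph{isotrivial} if its general members are isomorphic to each other.

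One-point pencils are easy to find: take a smooth curve of degree $d$ with a total flex, together with $d$ times the flex line. Moschetti, Pirola and Stoppino \cite{MPS4} posed the problem of constructing non-isotrivial \emph{integral} one-point pencils.

\subsection*{Previous results}
The case $d=3$ is classical and comes from points of order $9$ on a cubic; see \cite{MPS3}, \cite[Example 46]{Kol} and the history in \cite{MPS4}. The best result known to us is the main theorem of \cite{MPS4}: \emph{over $\CC$ there is a non-isotrivial integral one-point pencil of quartics.} Its proof rests on the fact that quartic cones cut out the general divisor of $|\cO(4)|$ on an elliptic quartic in $\PP^3$. The same paper shows that the analogous statement fails for all smooth non-degenerate space curves of degree $d\ge5$. We know of no earlier solution for $d\ge5$.

Pencils with a unique base point are also studied, through their foliations, in \cite{AZ}. Their members are special curves when $d\geq4$: a very general complex plane curve of degree $d$ meets every other curve in at least $d-2$ points \cite{Xu}; see also \cite{FP}.

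\subsection*{New results}
We solve the problem in all degrees and all characteristics. Let $\sP_d$ be the set of integral one-point pencils of degree $d$. It is locally closed in the Grassmannian of pencils.

\begin{mainthm}\label{A}
Let $d\ge3$.
\begin{enumerate}
\item Integral one-point pencils of degree $d$ exist, and all of them are non-isotrivial.
\item Every irreducible component of $\sP_d$ has dimension at least $3d-1$, and some component has dimension exactly $3d-1$. The group $\PGL_3(k)$ acts with finite stabilizers, so such a component has $3d-9$ moduli.
\item Let $k=\CC$. A pencil in $\sP_d$ has at most $2(d-1)(d-2)$ singular members. There is a component of dimension $3d-1$ whose general pencil has exactly this many, each having one node and no other singularity.
\end{enumerate}
\end{mainthm}

The existence and dimension statements are the case $n=d$ of the next theorem. We write $H$ for the class of a line section.

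\begin{mainthm}\label{B}
Let $d\ge3$ and $n\ge1$. Let $Z^\circ_{d,n}$ be the locus of pairs $(C,p)$, with $C$ a smooth plane curve of degree $d$ and $p\in C$, such that $dp-H$ has order exactly $n$ in $\Pic^0(C)$. Then $Z^\circ_{d,n}$ is non-empty. The least dimension of its irreducible components is
\[
3d\quad\text{if } n\ge d-2,\qquad\qquad 3d+\binom{d-n-1}{2}\quad\text{if } n\le d-3.
\]
\end{mainthm}

The base point can moreover be split in any prescribed way.

\begin{mainthm}\label{C}
Let $d,n\ge1$ and let $dn=\lambda_1+\dots+\lambda_r$ be any partition. There are smooth plane curves $C,D$ of degrees $d,n$ and distinct points $p_1,\dots,p_r$ with $C\cdot D=\sum\lambda_ip_i$. If $d=n\ge3$, they can be chosen to span a non-isotrivial integral pencil.
\end{mainthm}

We do not determine all the components of $\sP_d$ or of $Z^\circ_{d,n}$.

\subsection*{Method}
The link with torsion points is taken from \cite{MPS3,MPS4}. The new ingredient is an induction from $(d-1,n-1)$ to $(d,n)$. Given a solution $(C',q)$ in degree $d-1$, we add a line $L$ through $q$ and put the new marked point on $L$. We then smooth the node of $C'\cup L$ at $q$ to order $1$, and all the other nodes to order $(d-1)(n-1)+1$.

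To control the Abel--Jacobi section we modify the base and twist by a vertical divisor, so that ratios of smoothing parameters become gluing parameters. This device comes from the theory of twisted differentials and double ramification cycles \cite{BCGGM,Hol}. For $d=4$ one has $H=K_C$, and the loci of Theorem \ref{B} correspond to strata of $n$-differentials, whose dimensions over $\CC$ are known \cite{BCGGM}.

\section{Torsion loci and pencils}

Let $S_r$ be the space of ternary forms of degree $r$. For a plane curve $C=\{F=0\}$ of degree $d$, the restriction $S_r\to H^0(C,\cO_C(r))$ is surjective with kernel $FS_{r-d}$. We use this without comment.

For $d\geq1$, let $\overline U_d$ be the variety of pairs $(C,p)$ with $C\in|\cO_{\PP^2}(d)|$ and $p\in C$. It is smooth of dimension $d(d+3)/2+1=3d+g_d$. Let $U_d$ be the open set where $C$ is smooth. For $n\ge0$ let
\[
Z_{d,n}\subset U_d
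\]
be the zero scheme of the section $(C,p)\mapsto\cO_C(n)(-nd\,p)$ of the relative Jacobian. It is locally defined by $g_d$ equations, so all its components have dimension at least $3d$.

We call a point of $Z_{d,n}$ \emph{regular} if the scheme $Z_{d,n}$ is smooth of dimension $3d$ there. For $d\le2$ we have $Z_{d,n}=U_d$, and every point is regular. For $n\geq1$, the locus $Z^\circ_{d,n}=Z_{d,n}\smallsetminus\bigcup_{0<r<n}Z_{d,r}$ is open in $Z_{d,n}$.

In the rest of this section $d\ge3$. For $(C,p)\in Z_{d,d}$, the forms of degree $d$ vanishing on the divisor $d^2p\subset C$ form a two-dimensional space. They define a one-point pencil $\cP(C,p)$. By B\'ezout's theorem, every one-point pencil equals $\cP(C,p)$, where $p$ is its base point and $C$ is any smooth member.

\begin{lemma}\label{dict}
The pencil $\cP(C,p)$ is integral if and only if $(C,p)\in Z^\circ_{d,d}$. The set $\sP_d$ is locally closed. Its irreducible components correspond bijectively to those of $Z^\circ_{d,d}$, and have dimension one less.
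\end{lemma}

\begin{proof}
If a member has a component of degree $r<d$, that component meets $C$ only at $p$, so $rH\sim rd\,p$. Conversely, suppose that $dp-H$ has order $r<d$. Then $r$ divides $d$, some curve $E$ of degree $r$ cuts $rd\,p$ on $C$, and $(d/r)E$ is a member of the pencil.

Integral pencils with a smooth member form an open subset of the Grassmannian. Over it the base schemes form a finite flat family, and being supported at one point is a closed condition. So $\sP_d$ is locally closed.

Let $I$ be the variety of pairs $(\cP,C)$ with $\cP\in\sP_d$ and $C$ a smooth member. It is open in a $\PP^1$-bundle over $\sP_d$ and meets every fibre. Adding the base point gives a closed subset $I'\subset I\times\PP^2$ which maps bijectively, hence homeomorphically, onto $I$. The projection $I'\to (Z^\circ_{d,d})_{\rm red}$ has an inverse given by $(C,p)\mapsto\cP(C,p)$. This inverse is a morphism, since $\cP(C,p)$ is the kernel of a map of vector bundles of constant rank. The last assertion follows.
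\end{proof}

All members of $\cP(C,p)$ contain the tangent vector to $C$ at $p$. Hence exactly one member, which we call $C^*$, is singular at $p$.

\begin{lemma}\label{branches}
If $\cP(C,p)$ is integral, then $C^*$ has at least two branches at $p$.
\end{lemma}

\begin{proof}
Let $p_1=p,p_2,\dots$ be the successive infinitely near points of $C$, and let $E_i$ be the exceptional curve of the blow-up of $p_i$. Let $m_i$ be the multiplicity at $p_i$ of the strict transform of $C^*$, and let $r$ be the last index with $m_r>0$. By Noether's formula, $\sum m_i=d^2$.

Suppose that $C^*$ is unibranch at $p$, and let $i\le r-2$. After blowing up $p_i$, the strict transform of $C^*$ meets $E_i$ only at $p_{i+1}$, with intersection number $m_i$. It passes through $p_{i+2}$, so its unique tangent direction at $p_{i+1}$ is that of $C$, which is transverse to $E_i$. Hence $m_{i+1}=m_i$. Thus $m_i=m_1\ge2$ for all $i<r$. The genus formula for the integral curve $C^*$ now gives
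\[
(d-1)(d-2)\ \ge\ \sum_i m_i(m_i-1)\ \ge\ \sum_{i<r}m_i+(m_r-1)\ =\ d^2-1,
\]
which is false.
\end{proof}

\begin{proposition}\label{noniso}
Every integral one-point pencil of degree $d\ge3$ is non-isotrivial and has finite stabilizer in $\PGL_3(k)$.
\end{proposition}

\begin{proof}
Blowing up $p_1,\dots,p_{d^2}$ turns the pencil into a fibration with section $E_{d^2}$. The connected chain $E=E_1\cup\dots\cup E_{d^2-1}$ lies in a fibre. It is the fibre of $C^*$, because the strict transform of any other member is a whole fibre. The section meets this fibre at a single point, which lies on $E$. So the strict transform of every branch of $C^*$ at $p$ meets $E$.

Blow up further until the support of this fibre has simple normal crossings. By Lemma \ref{branches}, its dual graph contains a cycle. Hence $\Pic^0$ of the fibre contains a non-trivial torus \cite[9.2/5, 9.2/8]{BLR}. Since the surface is regular and the fibration has a section, this $\Pic^0$ is the identity component of the special fibre of the N\'eron model $\cJ$ of the generic Jacobian \cite[9.5/4]{BLR}. Here we work over the completed local ring of the base.

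Suppose that the pencil is isotrivial. After a finite base change the generic Jacobian extends to an abelian scheme $\cJ'$. The N\'eron property gives a homomorphism from the base change of $\cJ$ to $\cJ'$, which must kill the torus. A point of the torus of prime order $\ell\ne\operatorname{char}k$ lifts to an $\ell$-torsion section of $\cJ$. We obtain a non-zero $\ell$-torsion section of $\cJ'$ which specializes to zero. This is impossible, since $\cJ'[\ell]$ is finite \'etale.

By non-isotriviality, the identity component of the reduced stabilizer has no dense orbit on the pencil. It therefore preserves every member. A smooth plane curve of degree at least $3$ has finitely many projective automorphisms, so the stabilizer is finite.
\end{proof}

\section{The induction step}

We use two standard facts about a proper flat family of connected nodal curves.

\begin{itemize}
\item[(N1)] \'Etale locally at a node, the family is $xy=t$ for a function $t$ on the base \cite[Tag 0CBY]{St}.
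\item[(N2)] Line bundles of degree zero on every component of every fibre are classified by a smooth separated group scheme $\Pic^0$ over the base, whose relative dimension is the arithmetic genus \cite[9.2/13, 9.4/1]{BLR}.
\end{itemize}

\begin{proposition}\label{step}
Let $e\ge2$ and $m\ge0$, and let $(C',q)$ be a regular point of $Z_{e,m}$. Put
\[
d=e+1,\qquad n=m+1,\qquad N=me+1.
\]
Let $L$ be a line meeting $C'$ transversally in $q_0=q,q_1,\dots,q_{e-1}$, and let $p_0\in L\smallsetminus C'$. Then there are a smooth affine pointed curve $(\Delta,0)$ with local parameter $s$, a family $X=\{F_s=0\}\subset\PP^2\times\Delta$ of curves $C_s$ of degree $d$, and a section $P=\{p_s\}$ through $p_0$, with the following properties.
\begin{enumerate}
\item $C_0=C'\cup L$. \'Etale locally, $X$ is $xy=s$ at $q_0$, and $xy=c_i(s)s^N$ with $c_i(0)\ne0$ at $q_i$ for $i\ge1$.
\item There is a family $G_s$ of forms of degree $n$ whose divisor on $X$ is $NL+nd\,P$.
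\item For $s\ne0$, the pair $(C_s,p_s)$ is a regular point of $Z_{d,n}$ and lies in $Z^\circ_{d,n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: smoothing parameters.}
Let $B$ be an \'etale neighbourhood of $b_0=(C'\cup L,p_0)$ in $\overline U_d$, which we refine when necessary. Let $\cC\to B$ be the universal curve and $P$ its marked section. We may assume that the fibres are nodal and that $P$ avoids the nodes. By (N1) there is a chart $x_iy_i=t_i$ at each $q_i$, and we may assume that these charts contain all singular points of all fibres.

A first-order deformation $F_0+\varepsilon\dot F$ is trivial at the node $q_i$ exactly when $\dot F(q_i)=0$. So $dt_i$ at $b_0$ is a non-zero multiple of $\dot F\mapsto\dot F(q_i)$. The $e$ points $q_i$ impose independent conditions on $S_d$, and $\overline U_d\to|\cO_{\PP^2}(d)|$ is smooth at $b_0$. Hence $t_0,\dots,t_{e-1}$ are part of a system of local coordinates. Since $g_d=g_e+e-1$, the subscheme
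\[
B_0=\{t_0=\dots=t_{e-1}=0\}
\]
is smooth of dimension $3d+g_d-e=3e+g_e+2$.

Let $W$ be the variety of all quadruples $(\tilde C',\tilde q,\tilde L,\tilde p)$ with $(\tilde C',\tilde q)\in U_e$, with $\tilde L$ a line through $\tilde q$ transverse to $\tilde C'$, and with $\tilde p\in\tilde L\smallsetminus\tilde C'$. It is smooth of relative dimension $2$ over $U_e$, so $\dim W=\dim B_0$.

The map $W\to\overline U_d$ given by $(\tilde C'\cup\tilde L,\tilde p)$ is unramified. Indeed, let $F'$ and $\ell$ be the equations of the two components. If $\dot\ell F'+\ell\dot F'\in k\,\ell F'$, then $\dot\ell\in k\ell$ and $\dot F'\in kF'$, so the components and their intersection points do not move.

All $e$ nodes persist over $W$, so \'etale locally this map factors through $B_0$. By equality of dimensions it identifies $W$ and $B_0$ \'etale locally. We may therefore assume that
\[
\cC|_{B_0}=\cC'\cup\cL,
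\]
where $\cC'$ is a family of smooth curves of degree $e$ and $\cL$ is a family of lines, meeting along sections $q_0,\dots,q_{e-1}$. The map $\pi\colon B_0\to U_e$ defined by $(\cC',q_0)$ is smooth of relative dimension $2$. We name the coordinates so that, over $B_0$, we have $\cL=\{x_i=0\}$ and $\cC'=\{y_i=0\}$.

\smallskip
\emph{Step 2: the twist.}
Put $s=t_0$ and
\[
T=\{(b,c_1,\dots,c_{e-1})\in B\times\Gm^{e-1}\ :\ t_i=c_is^N\text{ for }1\le i\le e-1\}.
\]
Then $T$ is smooth of dimension $3d+g_d$, and the divisor $T_0=\{s=0\}$ equals $B_0\times\Gm^{e-1}$. Its complement is isomorphic to $\{t_0\cdots t_{e-1}\ne0\}\subset B$, so it is \'etale over $U_d$. Let $\cX=\cC\times_BT$. We keep the names $P$, $\cC'$, $\cL$ for the pull-backs; the last two lie over $T_0$.

Let $\cD\subset\cX$ be the scheme-theoretic closure of the subscheme $\{s^N=0\}$ of $\cX\smallsetminus\cC'$. In the charts at the nodes we have
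\begin{equation}\label{charts}
s^N=x_0^Ny_0^N,\qquad\qquad s^N=c_i^{-1}x_iy_i\quad(i\ge1).
\end{equation}
Set-theoretically $\cC'=\{y_i=0\}$ in each chart. Also $y_0$ is a non-zero-divisor modulo $x_0^N$, and $y_i$ is a non-zero-divisor modulo $x_i$ for $i\geq1$. So $\cD$ has local equation $x_0^N$ at $q_0$, and $x_i$ at $q_i$ for $i\geq1$. Thus $\cD$ is a Cartier divisor supported on $\cL$.

Let $\cI=\cO_\cX(-\cD)$ and $Q=Nq_0+q_1+\dots+q_{e-1}$. Note that $\deg Q=ne$. The inclusion $\cI\subset\cO_\cX$ and the global section $s^N$ of $\cI$ give, respectively, isomorphisms
\[
\cI|_{\cC'}\cong\cO_{\cC'}(-Q),\qquad\qquad \cI|_{\cL}\cong\cO_{\cL}(Q).
\]
By \eqref{charts}, they send the local generators of $\cI$ at the nodes to the following pairs:
\begin{equation}\label{glue}
x_0^N\longmapsto(x_0^N,\ y_0^{-N}),\qquad\qquad x_i\longmapsto(x_i,\ c_i\,y_i^{-1})\quad(i\ge1).
\end{equation}
So over $T_0$ the bundle $\cI$ is glued from two bundles that do not depend on $c$. The gluing at $q_0$ does not depend on $c$, and the gluing at $q_i$ is proportional to $c_i$.

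Now define
\[
\cM=\cO_\cX(n)(-\cD-nd\,P).
\]
On a fibre of $\cL$ it has degree $n+ne-nd=0$. On a fibre of $\cC'$ we have $Q\sim me\,q_0+H$, so $\cM$ restricts to
\begin{equation}\label{restr}
\cO(m)(-me\,q_0),
\end{equation}
which also has degree zero. By (N2), $\cM$ defines a section $\sigma$ of $\Pic^0_{\cX/T}$. Its zero scheme $Z\subset T$ is locally defined by $g_d$ equations. Outside $T_0$, the scheme $Z$ is the \'etale pull-back of $Z_{d,n}$.

\smallskip
\emph{Step 3: smoothness.}
Over $T_0$, restriction to $\cC'$ gives the exact sequence
\[
1\longrightarrow\Gm^{e-1}\longrightarrow\Pic^0_{(\cC'\cup\cL)/T_0}\longrightarrow\Pic^0_{\cC'/T_0}\longrightarrow0,
\]
in which the torus rescales the gluings at $q_1,\dots,q_{e-1}$. By \eqref{restr}, the image of $\sigma$ in the last group has zero scheme $\pi^{-1}(Z_{e,m})\times\Gm^{e-1}$.

On this subscheme $\sigma$ takes values in the torus. By \eqref{glue}, with the appropriate convention for the direction of gluing, it has the form
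\[
\sigma(b,c)=\sigma(b,1)\cdot c .
\]
The equation $\sigma(b,c)=1$ therefore expresses $c$ as a morphism of $b$. We obtain an isomorphism of schemes
\[
Z\cap T_0\ \cong\ \pi^{-1}(Z_{e,m}).
\]

Let $z\in Z\cap T_0$ be the point over $b_0$. Since $(C',q)$ is regular, $Z\cap\{s=0\}$ is smooth of dimension $3e+2=3d-1$ at $z$. So the tangent space of $Z$ at $z$ has dimension at most $3d$. On the other hand $\dim_zZ\ge\dim T-g_d=3d$. Hence $Z$ is smooth of dimension $3d$ at $z$, and $ds\neq0$ on its tangent space.

Choose a smooth affine curve $\Delta$ in the smooth locus of $Z$, passing through $0:=z$, on which $s$ is a local parameter at $0$ and has no other zero. Let $X=\cX|_\Delta$. Then (1) holds, $X$ is a normal surface, and $\cD|_X=NL$ as a Weil divisor.

As $\sigma$ vanishes on $\Delta$, the bundle $\cM|_X$ is pulled back from $\Delta$, so it is trivial after shrinking $\Delta$. Hence $\cO_X(n)$ has a section with divisor $NL+nd\,P$. It lifts to $\PP^2\times\Delta$ because $H^1(\PP^2,\cO(n-d))=0$. This proves (2). The pairs $(C_s,p_s)$ with $s\ne0$ are regular, because $Z\smallsetminus T_0$ is \'etale over $Z_{d,n}$.

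\smallskip
\emph{Step 4: the order.}
Let $r>0$, and suppose that $\cO_X(r)(-rd\,P)$ is trivial on the generic fibre of $X\to\Delta$. Localize $\Delta$ at $0$. A generic trivialization is a rational section whose divisor is supported on $C'\cup L$. After multiplying it by a power of $s$, its divisor is $aL$ for some integer $a$. In particular $aL$ is Cartier.

The point $q_1$ exists because $e\ge2$. There $X$ has the equation $xy=c_1s^N$, and $L=\{x=s=0\}$ has order $N$ in the local class group. So $N$ divides $a$, and $aL=(a/N)\,\cD|_X$. Taking degrees on $C'$ gives
\[
re=\frac aN\,\deg Q=\frac aN\,ne.
\]
Hence $n$ divides $r$. So for $0<r<n$ only finitely many points of $\Delta\smallsetminus\{0\}$ map to $Z_{d,r}$. Removing them gives (3).
\end{proof}

\begin{corollary}\label{exist}
If $d\ge3$ and $n\ge d-2$, then $Z^\circ_{d,n}$ contains a regular point.
\end{corollary}

\begin{proof}
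Every point of $Z_{2,n-d+2}=U_2$ is regular. Apply Proposition \ref{step} a total of $d-2$ times. At each stage we need a line through $q$ transverse to $C'$. For a conic, any line through $q$ other than the tangent will do. A smooth plane curve of degree at least $3$ is not strange, by Samuel's theorem \cite[IV.3.9]{Har}. So only finitely many of its tangent lines pass through $q$, and again such a line exists.
\end{proof}

\section{Proofs of the existence theorems}

\begin{proof}[Proof of Theorem \ref{A}(1) and (2)]
All components of $Z^\circ_{d,d}$ have dimension at least $3d$. By Corollary \ref{exist}, there is one of dimension $3d$. Now apply Lemma \ref{dict} and Proposition \ref{noniso}.
\end{proof}

\begin{lemma}\label{bertini}
Let $D$ be a smooth plane curve of degree $a$, and let $b\ge a$. Every divisor in $|\cO_D(b)|$ is cut out by a smooth plane curve of degree $b$.
\end{lemma}

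\begin{proof}
Let $D=\{G=0\}$, and let $A\in S_b$ cut out the divisor. If $b=a$, take a general member of the pencil $\langle A,G\rangle$, which contains the smooth curve $D$.

If $b>a$, take $A+GK$ with $K\in S_{b-a}$ general. Being singular at a given point outside $D$ imposes three independent conditions on $K$, so the curve is smooth outside $D$. At each of the finitely many points of $\{A=G=0\}$, the differential $dA+K\,dG$ is non-zero for general $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For $n\ge d-2$ the theorem follows from Corollary \ref{exist}. Let $n\le d-3$. Consider
\[
\Gamma=\{(C,p,D)\in U_d\times|\cO_{\PP^2}(n)|\ :\ D\text{ contains the divisor }nd\,p\text{ of }C\}.
\]
Since $n<d$, the projection $\Gamma\to Z_{d,n}$ is proper and bijective, hence a homeomorphism. Locally $\Gamma$ is defined by $nd$ equations. So its components have dimension at least
\[
3d+g_d+\frac{n(n+3)}2-nd=3d+\binom{d-n-1}2 .
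\]

Now exchange the roles of the two degrees. There is a regular point $(D,p)\in Z_{n,d}$: this is trivial for $n\le2$, and follows from Corollary \ref{exist} for $n\geq3$. By Lemma \ref{bertini} there is a smooth curve $C$ of degree $d$ with $C\cdot D=nd\,p$. Thus $(C,p,D)\in\Gamma$.

Suppose that $dp-H$ has order $r<n$ on $C$. Then some curve $E$ of degree $r$ contains the divisor $rd\,p$ of $C$, which is a subscheme of $C\cap D$. As $rd>rn$, B\'ezout's theorem forces $D\subset E$. This is impossible, so $(C,p)\in Z^\circ_{d,n}$.

Finally, forgetting $C$ maps a neighbourhood of $(C,p,D)$ in $\Gamma$ to $Z_{n,d}$, with fibres of dimension at most $\dim S_{d-n}$. So the local dimension of $\Gamma$ is at most
\[
3n+\binom{d-n+2}2=3d+\binom{d-n-1}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume $d\le n$. Choose a regular point $(C,p)\in Z_{d,n}$, lying in $Z^\circ_{d,n}$ if $d\ge3$. Smooth plane curves of degree $d$ with $r$ ordered points, not necessarily distinct, form a smooth variety of dimension $3d+g_d+r-1$. In it, the locus
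\[
Z_\lambda=\Big\{\sum\lambda_ip_i\sim nH\Big\}
\]
is locally defined by $g_d$ equations. So it has dimension at least $3d+r-1$ at $z=(C,p,\dots,p)$.

For $i\ne j$, the locus $Z_\lambda\cap\{p_i=p_j\}$ has dimension at most $3d+r-2$ at $z$. Indeed, $r-2$ further local equations make all the points equal, and so cut it down to $Z_{d,n}$. Hence every neighbourhood of $z$ in $Z_\lambda$ contains points where the $p_i$ are distinct. Lemma \ref{bertini} then provides $D$.

Let $d=n\ge3$. The pencil of curves of degree $d$ containing the divisor $\sum\lambda_ip_i$ varies algebraically over $(Z_\lambda)_{\rm red}$. At $z$ it is integral and non-isotrivial. Integrality is an open condition on pencils. So is having two non-isomorphic smooth members, because the coarse moduli space of curves is separated. Hence both properties hold near $z$.
\end{proof}

\section{The singular members}

In this section $k=\CC$, and we prove Theorem \ref{A}(3). Note that $2(d-1)(d-2)=4g_d$.

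\begin{lemma}\label{euler}
In an integral one-point pencil of degree $d$, the Milnor numbers of all singular points of all members add up to $4g_d$. So there are at most $4g_d$ singular members, with equality if and only if each has one node and no other singularity.
\end{lemma}

\begin{proof}
A reduced plane curve of degree $d$ with total Milnor number $\mu$ has Euler characteristic $2-2g_d+\mu$. Computing the Euler characteristic of $\PP^2\smallsetminus\{p\}$ from its map to $\PP^1$ gives $2=2(1-2g_d)+\sum\mu$.
\end{proof}

It therefore suffices to exhibit $4g_d$ distinct singular members. The next lemma produces them in pairs.

\begin{lemma}\label{split}
Let $a\ge1$ be an integer. Let $u,w$ be holomorphic functions of $(h,\eta,s)$ near $0\in\CC^3$ with
\[
w(0)\ne0,\qquad u_h(0)\ne0,\qquad u_\eta(0)=0,\qquad u_{\eta\eta}(0)\ne0 .
\]
For small $s\ne0$, the function $u+s^aw/h$ of $(h,\eta)$ has two critical points in $\{h\ne0\}$ whose critical values are distinct and tend to $u(0)$ as $s\to0$.
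\end{lemma}

\begin{proof}
Put $\delta^2=s^a$ and $h=\delta\zeta$. The function becomes $\Phi=u(0,\eta,s)+\delta\Psi$, where
\[
\Psi=\frac{u(\delta\zeta,\eta,s)-u(0,\eta,s)}{\delta}+\frac{w(\delta\zeta,\eta,s)}{\zeta}.
\]
Regard $s$ and $\delta$ as independent parameters. For $\zeta\ne0$ the function $\Psi$ is holomorphic across $\delta=0$. At $\eta=s=\delta=0$ it equals $u_h(0)\zeta+w(0)/\zeta$.

For $\delta\neq0$, the critical points of $\Phi$ are the solutions of $\Psi_\zeta=\Phi_\eta=0$. At $s=\delta=0$ this system has the solutions $(\zeta,\eta)=(\pm\zeta_0,0)$, where $\zeta_0^2=w(0)/u_h(0)$. Its Jacobian matrix there is triangular and invertible. The implicit function theorem gives holomorphic solutions $(\zeta_\pm,\eta_\pm)(s,\delta)$. Let $V_\pm(s,\delta)$ be the corresponding values of $\Phi$.

For $\delta=0$, both $\eta_+$ and $\eta_-$ equal the unique small root of $u_\eta(0,\eta,s)$. So $V_+(s,0)=V_-(s,0)$. Moreover $\partial_\delta V_\pm(0,0)=\pm2u_h(0)\zeta_0\neq0$. Hence $V_+-V_-$ is $\delta$ times a unit, and it is non-zero when $\delta^2=s^a\ne0$ is small.
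\end{proof}

Call a pair $(C,p)\in Z^\circ_{d,d}$ \emph{good} if:
\begin{enumerate}
\item[(i)] it is regular;
\item[(ii)] $\cP(C,p)$ has $4g_d$ singular members;
\item[(iii)] every fibre of the projection $C\to\PP^1$ from $p$ has at least $d-2$ points.
\end{enumerate}
The projection has degree $d-1$, and its ramification divisor has degree $(d+1)(d-2)$. So (iii) says that it has $(d+1)(d-2)$ distinct branch values. This condition is included to make the induction work.

\begin{proposition}\label{good}
Good pairs exist in every degree $d\ge3$.
\end{proposition}

\begin{proof}
\emph{Step 0: cubics.}
Take a regular point $(C,p)\in Z^\circ_{3,3}$. Condition (iii) is automatic. By Lemma \ref{euler}, for (ii) we need only exclude a cuspidal member $D$. The cusp is not at $p$, by Lemma \ref{branches}. We have $\cO_D(3)\cong\cO_D(9p)$, and $\Pic^0(D)\cong\CC$ is torsion-free. So some line cuts $3p$ on $D$. This subscheme lies in $C\cap D$, so $H\sim3p$ on $C$, a contradiction.

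\smallskip
\emph{Step 1: choice of $L$ and $p_0$.}
Let $(C',q)$ be good of degree $e\ge3$, and let $d=e+1$. Let $F'$ be an equation of $C'$, and let $G'$ be an equation of the member of $\cP(C',q)$ that is singular at $q$. Put $f=G'/F'$ and $C'_t=\{G'=tF'\}$, so that $C'_\infty=C'$. Let $\Lambda\subset\CC$ be the set of the $4g_e$ parameters of singular members. The curve $C'_0$ has a node at $q$. Each $t\in\Lambda\smallsetminus\{0\}$ is the value of $f$ at a non-degenerate critical point.

For a line $L$ through $q$, consider the divisors $C'_t\cdot L-q$ on $L$, of degree $e-1$. For general $L$ they are the fibres of $f|_L$. For each fixed $t$ this divisor is reduced for general $L$, because $C'_t$ is integral and has multiplicity at most $2$ at $q$.

The pairs $(L,t)$ for which the divisor has at most $e-3$ distinct points form a closed subset of $\PP^1\times\PP^1$. By (iii) it misses $t=\infty$, so it involves only finitely many values of $t$. By the previous paragraph, a general $L$ occurs in none of these pairs.

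Hence for general $L$ the map $f|_L$ is simply branched, and is unramified over $\Lambda\cup\{\infty\}$. It has $2e-4$ non-degenerate critical points $a_j$, whose values are distinct and lie outside $\Lambda\cup\{\infty\}$. As $f|_L(q)=0$, we have $a_j\notin C'$. As $f(a_j)\notin\Lambda$, we have $df(a_j)\ne0$.

Choose a general point $p_0\in\PP^2$, and let $L$ be the line joining it to $q$. In addition to the above, the following hold:
\begin{itemize}
\item $L$ is transverse to $C'$ and to both branches of $C'_0$ at $q$, and it avoids the nodes of the other members;
\item $f(p_0)$ is finite, is not in $\Lambda$, and differs from all the $f(a_j)$;
\item the projection of $C'$ from $p_0$ has $e(e-1)$ distinct branch values.
\end{itemize}

Apply Proposition \ref{step} with $m=e$, so that $n=d$ and $N=e^2+1\geq10$. Replace $\Delta$ by a small disc with coordinate $s$. We show that $(C_s,p_s)$ is good for small $s\ne0$. Condition (i) already holds.

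Write $F_0=\ell F'$, where $L=\{\ell=0\}$. The form $G_0$ vanishes on $L$ and cuts $Nq_0+q_1+\dots+q_{e-1}$ on $C'$. So $G_0/\ell$ cuts $e^2q$ on $C'$. After rescaling $G_s$ and adding a constant multiple of $F_s$, we may assume $G_0=\ell G'$. Then $f_s=G_s/F_s$ defines the pencil $\cP(C_s,p_s)$, and $f_s\to f$ locally uniformly outside $C'\cup L$.

\smallskip
\emph{Step 2: condition \textup{(ii)}.}
We find four groups of singular members. In local computations all forms are dehomogenized.

(a) The non-degenerate critical points of $f$ persist. They give $4g_e-1$ critical values of $f_s$, tending to the points of $\Lambda\smallsetminus\{0\}$.

(b) Near $(a_j,0)\in\PP^2\times\Delta$, take centred coordinates $(h,\eta,s)$ with $h=F_s$. By Proposition \ref{step}(2), $G_s=s^Nw+hu$ with $w$ a unit. Thus
\[
f_s=u+s^Nw/h,\qquad u|_{s=0}=f.
\]
Lemma \ref{split} applies by Step 1. It gives two distinct critical values tending to $f(a_j)$. Altogether we obtain $4e-8$ values.

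(c) The surface $X$ is smooth at $(q,0)$. By the Morse lemma with parameters, after dividing $F_s$ and $G_s$ by a common unit, there are centred coordinates $(x,y,s)$ with $F_s=xy-s$ and $L=\{x=s=0\}$. By Proposition \ref{step}(2),
\[
G_s=x^Nw(x,y)+(xy-s)\,u(x,y,s),\qquad w(0,0)\ne0 .
\]
So $C'_0$ has local equation $x^{N-1}w+y\,u(x,y,0)$. It has a node whose branches are transverse to $L$. Therefore
\[
u(x,y,0)=\alpha x+\beta y+\text{higher order terms},\qquad\alpha\beta\ne0 .
\]
Substitute $s=\tau^2$, $x=\tau\xi$ and $y=\tau(1+h)/\xi$, so that $xy-s=\tau^2h$. Then
\[
\frac{f_s-u(0,0,s)}{\tau}=\tilde u(h,\xi,\tau)+\tau^{N-3}\,\frac{\xi^Nw}{h},
\qquad \tilde u(h,\xi,0)=\alpha\xi+\frac{\beta(1+h)}{\xi},
\]
with $\tilde u$ holomorphic for $\xi\ne0$. Lemma \ref{split}, with parameter $\tau$, applies at each of the two points $h=0$, $\xi=\pm\sqrt{\beta/\alpha}$. The two limiting values $\pm2\sqrt{\alpha\beta}$ are different. So $f_s$ has four distinct critical values tending to $0$.

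(d) Near $(p_0,0)$, take coordinates $(h,\eta,s)$ with $h=F_s$ and $P=\{h=\eta=0\}$. Then $G_s=s^N\eta^{d^2}w+hu$, with $u|_{s=0}=f$. The member with parameter $u(0,0,s)$ is singular at $p_s$, and this parameter tends to $f(p_0)$.

The limits in different groups are different. So for small $s\neq0$ we have found
\[
(4g_e-1)+(4e-8)+4+1=4(g_e+e-1)=4g_d
\]
distinct singular members. By Lemma \ref{euler}, condition (ii) holds.

\smallskip
\emph{Step 3: condition \textup{(iii)}.}
Choose independent linear forms $\ell_s,\ell'_s$ vanishing at $p_s$, holomorphic in $s$, with $\ell_0=\ell$. The projection from $p_s$ is the restriction to $C_s$ of $\varphi=\ell_s/\ell'_s$. The $e(e-1)$ simple ramification points on $C'$ persist. Their branch values have distinct limits, which are non-zero because $L$ is transverse to $C'$. We now find $2(e-1)$ distinct branch values tending to $0$.

In a neighbourhood of $L$ in $X$, the divisor of $\ell'_s$ is $P$. So $\varphi$ is holomorphic there. It vanishes on $L$, and $\varphi|_{C'}$ has a simple zero at each $q_i$. The function
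\[
R=(\varphi/s)|_L
\]
is therefore holomorphic on $L\smallsetminus\{q_0,\dots,q_{e-1}\}$.

At $q_0$ we have $xy=s$, and $\varphi$ is $x$ times a unit. So $R$ has a simple pole there. At $q_i$ with $i\ge1$ we have $xy=c_i(s)s^N$ and $L=\{x=s=0\}$. We can write $\varphi=x\,v(x,y,s)+s\,\chi(y,s)$ with $v(0)\ne0$. Thus
\begin{equation}\label{proj}
\frac{\varphi}{s}=\chi(y,s)+s^{N-1}\,\frac{c_i\,v}{y},
\end{equation}
and $R=\chi(y,0)$ is holomorphic at $q_i$. Hence $R\colon L\to\PP^1$ has degree one. It follows that $R(q_1),\dots,R(q_{e-1})$ are distinct, and that $\chi_y(0,0)\ne0$ at each of these points.

In \eqref{proj} put $\delta^2=s^{N-1}$ and $y=\delta\zeta$, so that $x=c_is\delta/\zeta$. As $s\to0$,
\[
\frac{\varphi/s-\chi(0,s)}{\delta}\longrightarrow\chi_y(0,0)\,\zeta+\frac{c_i(0)v(0)}{\zeta}
\]
locally uniformly for $\zeta\in\CC^*$. The limit has two simple critical points with different values. By Hurwitz's theorem, $\varphi/s$ has two distinct critical values on $C_s$ tending to $R(q_i)$.

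Letting $i$ run from $1$ to $e-1$ gives the required $2(e-1)$ branch values of $\varphi$. The total is $e(e-1)+2(e-1)=(d+1)(d-2)$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
The upper bound is Lemma \ref{euler}. Take a good pair, by Proposition \ref{good}. It is regular, so by Lemma \ref{dict} its pencil lies on a component of $\sP_d$ of dimension $3d-1$. The number of singular members is the number of distinct zeros of the discriminant on the pencil, so it is lower semicontinuous on $\sP_d$. It therefore takes its maximal value $4g_d$ on a dense open subset of this component. By Lemma \ref{euler}, each singular member of such a pencil has one node and no other singularity.
\end{proof}

\end{document}
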